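\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathscr A}
\def\F{\mathscr F}
\def\K{\mathscr K}
\def\L{\mathscr L}
\def\bkR{\mathbb R}
\def\Om{\mathbf{\Omega}}
\def\bJ{\mathbf{J}}
\def\bS{\mathbf{S}}
\def\bI{\mathbf{I}}
\def\bE{\mathbf{E}}
\def\bO{\mathbf{0}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cat States and Noncommutative Wigner Measures]
{Cat States and Noncommutative Wigner Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the result of Bastos, Dias and Prata that the sets of Liouville, Wigner and noncommutative Wigner measures form a Venn diagram with seven non-empty regions. One formula, modelled on the Wigner function of a Schr\"odinger cat state, yields an element of every region, and one Gaussian integral verifies it. Moreover, the argument applies unchanged in any dimension and to any finite family of symplectic structures, no two of which agree up to sign.
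\end{abstract}

\maketitle

\section{Introduction}

In this work we compare the phase-space states of three theories. In classical mechanics these are the probability densities, or Liouville measures. In quantum mechanics they are the Wigner measures. In noncommutative quantum mechanics, where the commutators of the positions and momenta are given by a non-standard symplectic matrix, they are the noncommutative Wigner measures (NCWMs). All three are sets of real normalized functions on the same space. To decide whether a system has passed from one regime to another, one needs to know how these sets overlap.

The question was answered for two degrees of freedom by Bastos, Dias and Prata. The result towards which their paper is directed \cite[Lemma 4.14]{Bastos} says that none of the seven regions of the Venn diagram is empty. Their proof consists of seven constructions. It relies on (i) bounds on the purity of a NCWM and of its marginal distributions, (ii) a family of states which saturate these bounds, and (iii) a noncommutative version of the Kastler-Loupias-Miracle-Sole conditions and of the Narcowich-Wigner spectrum. Dias and Prata later extended the result to any dimension and to any two symplectic forms which do not agree up to sign \cite[Theorem 27]{Dias}, under a standing normalization of the determinants to one. They too treat the regions separately, after developing symplectic spectra, a Williamson theorem and Narcowich-Wigner spectra for non-standard forms. Proportional forms correspond to different values of Planck's constant. That case goes back to Narcowich \cite{Narcowich1} and to Br\"ocker and Werner \cite{Werner}, who found non-negative Wigner measures which cease to be Wigner measures when Planck's constant is lowered.

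Our proof uses none of these tools and does not distinguish between the regions. The Wigner function of a cat state consists of two peaks with a pattern of interference fringes between them. Once the fringes are fixed, the symplectic matrix dictates where the peaks must be. In the classical theory the matrix vanishes, and the peaks sit on top of the fringes. We therefore take one pattern of fringes and add to it the peaks required by some of the theories. Each of those theories sees a mixture of a cat state and some Gaussians. Each of the other theories rejects the function, because it has a negative overlap with that theory's cat state of opposite phase.

The ingredients are well known. For Wigner functions of pure and mixed cat states see \cite{Kenfack,Nicacio}. Testing a function by integrating it against a state is a standard device, see \cite{Narcowich2} and \cite[Proposition 3.3]{Bastos}. Regarding classical states as those of a vanishing commutator, and producing common states by convolution, are ideas found in \cite{Narcowich1,Bastos}. What we add is the observation that cat states of different theories can share their fringes. Beyond linear algebra and Gaussian integrals, we assume only the textbook properties of the Wigner transform stated at the start of section 2.

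The paper is arranged as follows. In section 2 we recall the Wigner transform and derive the formula for a cat state. In section 3 we pass to an arbitrary symplectic matrix and record three properties shared by all the theories. In section 4 (i) we prove the main result, Theorem \ref{main}, for any number of theories in any dimension, and (ii) we read off the statement of \cite{Bastos}, with explicit functions.

\section{Wigner measures in quantum mechanics}

We consider $d\ge 1$ degrees of freedom and use dimensionless variables with $\hbar=1$. Points of phase space are written $\xi=(x,p)\in\bkR^{2d}$, and
\begin{equation}
\bJ=\begin{pmatrix}\bO&\bI\\-\bI&\bO\end{pmatrix}
\end{equation}
is the standard symplectic matrix. For real $f,g\in L^2(\bkR^{2d})$ we put $\langle f,g\rangle=\int_{\bkR^{2d}}fg$.

The Wigner transform of a rank one operator $\hat\rho=|\psi\rangle\langle\phi|$ on $L^2(\bkR^d)$ is
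\begin{equation}
W\hat\rho\,(x,p)=\frac1{\pi^d}\int_{\bkR^d}e^{-2iy\cdot p}\,\psi(x+y)\,\overline{\phi(x-y)}\,dy .
\label{wigner}
\end{equation}
We recall its basic properties \cite{Folland,Gosson}. It extends to a bounded linear map from the trace-class operators to the bounded continuous functions. If $\hat\rho,\hat\sigma$ are positive trace-class operators, then their transforms are real and square integrable, and Moyal's identity gives
\begin{equation}
\langle W\hat\rho,W\hat\sigma\rangle=(2\pi)^{-d}\tr(\hat\rho\hat\sigma)\ge0 .
\label{moyal}
\end{equation}
If $W\hat\rho$ is a Schwartz function, then
\begin{equation}
\int_{\bkR^{2d}}W\hat\rho\,(\xi)\,d\xi=\tr\hat\rho .
\label{trace}
\end{equation}
Finally, the projector $\hat\rho_0$ onto $\pi^{-d/4}e^{-|x|^2/2}$ has $W\hat\rho_0(\xi)=\pi^{-d}e^{-|\xi|^2}$. A \emph{Wigner measure} is the transform of a density matrix, that is, of a positive operator of trace one.

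For $a=(u,v)\in\bkR^{2d}$ let $\hat D_a\psi(x)=e^{iv\cdot(x-u/2)}\psi(x-u)$. This operator is unitary, with $\hat D_a^\dagger=\hat D_{-a}$. For every trace-class $\hat\rho$ we have:
\begin{equation}
W(\hat D_a\hat\rho\hat D_{-a})(\xi)=W\hat\rho\,(\xi-a),\qquad
W(\hat D_a\hat\rho\hat D_{a})(\xi)=e^{2i\xi\cdot\bJ a}\,W\hat\rho\,(\xi).
\label{shift}
\end{equation}
Indeed, it is enough to consider $\hat\rho=|\psi\rangle\langle\phi|$. In the two cases the integrand of (\ref{wigner}) becomes, respectively,
\[
e^{-2iy\cdot(p-v)}\psi(x-u+y)\overline{\phi(x-u-y)},\qquad
e^{2iv\cdot x-2iy\cdot p}\psi(x+y-u)\overline{\phi(x-y+u)},
\]
and in the second we replace $y$ by $y+u$.

Now let $\hat B=\hat D_a\pm\hat D_{-a}$. Expanding $\hat B\hat\rho\hat B^\dagger$ and applying (\ref{shift}) to the four terms, we get the familiar formula for an unnormalized cat state:
\begin{equation}
W(\hat B\hat\rho\hat B^\dagger)(\xi)=W\hat\rho\,(\xi-a)+W\hat\rho\,(\xi+a)\pm2\cos(2\xi\cdot\bJ a)\,W\hat\rho\,(\xi).
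\label{cat}
\end{equation}

\section{Wigner measures for an arbitrary symplectic matrix}

Let $\Om$ be a real, antisymmetric, invertible $2d\times2d$ matrix, to be thought of as the matrix of the commutation relations $[\hat z_\alpha,\hat z_\beta]=i\,\Om_{\alpha\beta}$. By the linear Darboux theorem we may fix a real matrix $\bS$ with
\begin{equation}
\bS\bJ\bS^T=\Om .
\label{darboux}
\end{equation}

\begin{definition}
The set $\F^{\Om}$ of NCWMs consists of the functions
\begin{equation}
f(z)=|\det\bS|^{-1}\,W\hat\rho\,(\bS^{-1}z),
\end{equation}
where $\hat\rho$ is a density matrix. For the zero matrix we set $\F^{\bO}=\L$, the set of Liouville measures, i.e. of non-negative functions with integral one.
\end{definition}

Since $|\det\bS|=|\mathrm{Pf}(\Om)|$, this agrees with \cite[Definition 3.1]{Bastos}. The set $\F^{\Om}$ is known not to depend on $\bS$, and our proofs are valid for any choice. For $\Om=\bJ$ we take $\bS=\bI$ and obtain the ordinary Wigner measures. It is convenient to drop the normalization.

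\begin{definition}
We denote by $\K^{\Om}$ the set of real Schwartz functions $f$ such that $f\circ\bS=W\hat\rho$ for some positive trace-class operator $\hat\rho$. We denote by $\K^{\bO}$ the set of non-negative Schwartz functions.
\end{definition}

In both cases, for a real Schwartz function $f$ with $\int f>0$, we have (cf.(\ref{trace})):
\begin{equation}
f\in\K^{\Om}\quad\Longleftrightarrow\quad \frac{f}{\int f}\in\F^{\Om}.
\label{normalize}
\end{equation}

\begin{lemma}\label{cone}
Let $\Om$ be a real antisymmetric matrix which is either invertible or zero.
\begin{enumerate}
\item[(i)] The set $\K^{\Om}$ is closed under sums and translations, and $\langle f,g\rangle\ge0$ for all $f,g\in\K^{\Om}$.
\item[(ii)] If $g\in\K^{\Om}$ and $k\in\bkR^{2d}$, then $\K^{\Om}$ contains both functions
\begin{equation}
g(z-\Om k)+g(z+\Om k)\pm2\cos(2k\cdot z)\,g(z).
\label{nccat}
\end{equation}
\item[(iii)] For all sufficiently large $s$, the set $\K^{\Om}$ contains the Gaussian
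\begin{equation}
G(z)=\left(\frac{2}{\pi s}\right)^{d/2}e^{-|z|^2/s}.
\label{gaussian}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Om=\bO$ the functions (\ref{nccat}) are $2(1\pm\cos(2k\cdot z))g(z)$, and all three statements are obvious. Suppose then that $\Om$ is invertible.

Statement (i) follows from the linearity of $W$, the first identity in (\ref{shift}), and (\ref{moyal}).

For (ii), write $g\circ\bS=W\hat\rho$ with $\hat\rho\ge0$, and put $a=\bJ\bS^Tk$ and $z=\bS\xi$. Then $\bS a=\Om k$ and $\xi\cdot\bJ a=-k\cdot z$. Hence (\ref{nccat}) is the right-hand side of (\ref{cat}), and $\hat B\hat\rho\hat B^\dagger$ is a positive trace-class operator.

For (iii), let $s>\|\bS\|^2$. The Gaussian $G\circ\bS$ has covariance matrix $\frac s2(\bS^T\bS)^{-1}$, which is strictly larger than the covariance matrix $\frac12\bI$ of $W\hat\rho_0$. Since covariances add under convolution, $G\circ\bS$ is the convolution of $W\hat\rho_0$ with a positive Gaussian $h$. By (\ref{shift}), it is the Wigner transform of the positive trace-class operator $\int h(a)\hat D_a\hat\rho_0\hat D_{-a}\,da$.
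\end{proof}

\section{Relations between the sets of states}

\subsection{Constructing a function in each region}

We can now prove the main result.

\begin{theorem}\label{main}
Let $d,m\ge1$. Let $\Om_1,\dots,\Om_m$ be real, antisymmetric, invertible $2d\times2d$ matrices with $\Om_i\ne\pm\Om_j$ for $i\ne j$, and let $\Om_0=\bO$. For every subset $I\subseteq\{0,1,\dots,m\}$ there is a real Schwartz function with integral one which belongs to $\F^{\Om_j}$ iff $j\in I$.
\end{theorem}

\begin{proof}
By Lemma \ref{cone}(iii) we may fix $s$ so that the Gaussian (\ref{gaussian}) lies in $\K^{\Om_j}$ for all $j=0,\dots,m$. For a vector $k\in\bkR^{2d}$, define the fringes and the pairs of peaks
\begin{equation}
C(z)=2\cos(2k\cdot z)\,G(z),\qquad P_j(z)=G(z-\Om_jk)+G(z+\Om_jk).
\end{equation}
By Lemma \ref{cone}(i),(ii) we have, for all $i$ and $j$:
\begin{equation}
P_i\in\K^{\Om_j},\qquad P_j+C\in\K^{\Om_j},\qquad P_j-C\in\K^{\Om_j}.
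\label{members}
\end{equation}
The required function is, up to normalization,
\begin{equation}
f_I=C+\sum_{i\in I}P_i .
\label{formula}
\end{equation}
Its integral is positive, since $\int C=2e^{-s|k|^2}\int G$. In view of (\ref{normalize}), we have to show that, for a suitable $k$, $f_I\in\K^{\Om_j}$ iff $j\in I$.

To choose $k$, put
\begin{equation}
\delta=\min_{0\le i<j\le m}\ \min_{\pm}\,|(\Om_i\pm\Om_j)k|,\qquad
\varepsilon=\max\left\{e^{-s|k|^2/2},\,e^{-\delta^2/(2s)}\right\}.
\end{equation}
The matrices $\Om_i\pm\Om_j$ with $i<j$ are non-zero, so their kernels are finitely many proper subspaces and do not cover $\bkR^{2d}$. Thus $\delta>0$ for some $k$. Replacing this $k$ by a large multiple, we achieve
\begin{equation}
(2m+1)\,\varepsilon<\tfrac12 .
\label{choice}
\end{equation}

\vspace{0.3cm}
\noindent
{\bf The case $j\in I$:} Here $f_I$ is the sum of $P_j+C$ and some of the $P_i$. All these terms lie in $\K^{\Om_j}$ by (\ref{members}), and hence so does $f_I$.

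\vspace{0.3cm}
\noindent
{\bf The case $j\notin I$:} We test $f_I$ against $P_j-C$. The function $G^2$ is the centred normal density with covariance matrix $\frac s4\bI$. Completing the square, we obtain for $a,b,l\in\bkR^{2d}$:
\begin{equation}
\int_{\bkR^{2d}}G(z-a)\,G(z-b)\cos(l\cdot z)\,dz
=e^{-|a-b|^2/(2s)}\,e^{-s|l|^2/8}\cos\frac{l\cdot(a+b)}2 .
\end{equation}
We apply this with $l=0$, $2k$ and $4k$, noting that $C^2=2(1+\cos(4k\cdot z))G^2$. The result is:
\begin{equation}
\langle P_i,P_j\rangle\le4\varepsilon\quad(i\ne j),\qquad
|\langle P_i,C\rangle|\le4\varepsilon\quad(\text{all }i),\qquad
\langle C,C\rangle\ge2 .
\end{equation}
Since $j\notin I$, the set $I$ has at most $m$ elements, and
\begin{equation}
\begin{split}
\langle f_I,P_j-C\rangle
&=-\langle C,C\rangle+\langle C,P_j\rangle+\sum_{i\in I}\big(\langle P_i,P_j\rangle-\langle P_i,C\rangle\big)\\
&\le-2+4(2m+1)\,\varepsilon<0 .
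\end{split}
\end{equation}
But $P_j-C\in\K^{\Om_j}$. From Lemma \ref{cone}(i) we conclude that $f_I\notin\K^{\Om_j}$.
\end{proof}

\begin{remark}
The hypothesis $\Om_i\ne\pm\Om_j$ cannot be dropped. Complex conjugation of the wave functions in (\ref{wigner}) reverses $p$, and this reflection turns $\bJ$ into $-\bJ$, so that $\F^{-\Om}=\F^{\Om}$. The case $m=2$ of the theorem contains \cite[Theorem 27]{Dias}. No condition on the determinants is needed, and we may for instance take $\Om_j=\alpha_j\bJ$ with distinct $\alpha_j>0$. One can thus prescribe for which of finitely many values of Planck's constant a function is a Wigner measure, and independently whether it is non-negative.
\end{remark}

\subsection{The sets $\F^C$, $\F^{NC}$ and $\L$}

In \cite{Bastos} the commutation relations are given by an invertible matrix
\begin{equation}
\Om=\begin{pmatrix}\mathbf{\Theta}&\bI\\-\bI&\mathbf{N}\end{pmatrix},
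\label{ncmatrix}
\end{equation}
where $\mathbf{\Theta}$ and $\mathbf{N}$ are real antisymmetric $d\times d$ matrices. Write $\F^C=\F^{\bJ}$ and $\F^{NC}=\F^{\Om}$. We list the seven regions in the order used there, each with a subset of $\{0,1,2\}$:
\begin{equation}
\begin{array}{l@{\qquad}l}
\A_1=\F^C\setminus(\F^{NC}\cup\L), & I=\{1\},\\[2pt]
\A_2=\F^{NC}\setminus(\F^C\cup\L), & I=\{2\},\\[2pt]
\A_3=\L\setminus(\F^C\cup\F^{NC}), & I=\{0\},\\[2pt]
\A_4=(\F^C\cap\F^{NC})\setminus\L, & I=\{1,2\},\\[2pt]
\A_5=(\F^C\cap\L)\setminus\F^{NC}, & I=\{0,1\},\\[2pt]
\A_6=(\F^{NC}\cap\L)\setminus\F^C, & I=\{0,2\},\\[2pt]
\A_7=\F^C\cap\F^{NC}\cap\L, & I=\{0,1,2\}.
\end{array}
\label{regions}
\end{equation}

\begin{corollary}
Let $d\ge2$ and let the matrix (\ref{ncmatrix}) be invertible, with $\mathbf{\Theta}$ and $\mathbf{N}$ not both zero. Then each of $\A_1,\dots,\A_7$ contains a Schwartz function.
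\end{corollary}

\begin{proof}
We have $\Om\ne\pm\bJ$. Apply Theorem \ref{main} with $\Om_1=\bJ$, $\Om_2=\Om$ and the subsets $I$ in (\ref{regions}).
\end{proof}

Lemma 4.14 of \cite{Bastos} is the case $d=2$, $\mathbf{\Theta}=\theta\bE$, $\mathbf{N}=\eta\bE$, where $\bE=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $\theta,\eta>0$ and $\theta\eta<1$. The hypotheses hold there, because $\det\Om=(1-\theta\eta)^2$.

\begin{remark}
In that case all the parameters can be written down. Following \cite{Bastos}, we solve (\ref{darboux}) by
\begin{equation}
\bS=\begin{pmatrix}\lambda\bI&-\frac{\theta}{2\lambda}\bE\\[2pt] \frac{\eta}{2\lambda}\bE&\lambda\bI\end{pmatrix},
\qquad \lambda=\left(\frac{1+\sqrt{1-\theta\eta}}2\right)^{1/2}.
\end{equation}
Since $\frac12<\lambda<1$, we have $\|\bS\|<1+\theta+\eta$. We may therefore take
\begin{equation}
s=(1+\theta+\eta)^2,\qquad k=(t,0,0,0),\qquad t=\frac{3\sqrt s}{\min\{1,\theta\}} .
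\end{equation}
Indeed $\delta=t\min\{1,\theta\}=3\sqrt s$, so that $\varepsilon\le e^{-9/2}<\frac1{10}$, as (\ref{choice}) requires. In the coordinates $z=(q_1,q_2,p_1,p_2)$ the fringes are $2\cos(2tq_1)G(z)$. The classical peaks lie at the origin, the ordinary quantum peaks at $\pm(0,0,t,0)$, and the noncommutative ones at $\pm(0,\theta t,t,0)$. The seven ways of adding at least one of these three pairs to the fringes give, after normalization, one function in each of the seven regions.
\end{remark}

\end{document}
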